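\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}

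\begin{document}
\title{Exact Gaussian lower bounds for hypoelliptic heat kernels on complex Lie groups, and strong hypercontractivity at Janson's time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected complex Lie group of complex dimension $n$, with a Hermitian sub-Laplacian. We prove that its heat kernel satisfies
$\rho_s(x)\ge(\pi s)^{-n}\exp(-(d(x)+n\kappa s)^2/s)$
for all $x$ and $s$, where $d$ is the Carnot--Carath\'eodory distance from the identity and $\kappa$ is a norm of the Lie bracket. Nothing is assumed about the step, the cut locus or abnormal geodesics. On complex stratified groups this removes the $\epsilon$ from Varopoulos's lower bound, with the optimal prefactor. A small-time version holds for every H\"ormander system of holomorphic vector fields. The corresponding bound for real groups is false. We also show that on a non-abelian stratified group, dilation improves the integrability of log-subharmonic functions after Janson's time but not at it, and that in the complex case its norm blows up at most polynomially.
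\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $G$ be a stratified Lie group of homogeneous dimension $D$, with sub-Laplacian $\Delta$. Write $\rho_s$ for the kernel of $e^{s\Delta/4}$ and $d(x)$ for the Carnot--Carath\'eodory distance from the identity to $x$. Much of the analysis of heat kernel measure on $G$ rests on the estimates
\begin{equation}\label{varo}
c_\epsilon s^{-D/2}e^{-d(x)^2/(1-\epsilon)s}\le\rho_s(x)\le C_\epsilon s^{-D/2}e^{-d(x)^2/(1+\epsilon)s},\qquad 0<\epsilon<1,
\end{equation}
of \cite{Var,VSC}. In the upper bound, $\epsilon$ can be traded for a polynomial:
\begin{equation}\label{upper}
\rho_s(x)\le Cs^{-D/2}\bigl(1+d(x)/\sqrt s\bigr)^{D}e^{-d(x)^2/s}.
\end{equation}
This is a general consequence of the on-diagonal bound and the Davies--Gaffney estimate \cite{CS}. The subject of this paper is whether the same can be done in the lower bound.

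Precise two-sided estimates have been derived from explicit formulas on various groups of step two, including Heisenberg and H-type groups \cite{Li07,E09,Li10} and the free group with three generators \cite{LMZ}. We know of no published lower bound with the exact factor $e^{-d^2/s}$ that holds on the whole of a group of higher step. The Li--Yau inequality that Baudoin and Yang \cite{BY} recently proved in every step has a coefficient that may exceed one, so it does not give this factor.

By scaling, the question is one about small time, and in that form it makes sense on any sub-Riemannian manifold. L\'eandre \cite{Le} proved that $s\log p_s(x,y)\to-d(x,y)^2$. Off the cut locus, Ben Arous \cite{BA} proved that $p_s\sim c\,s^{-\dim/2}e^{-d^2/s}$. Barilari, Boscain and Neel \cite[Corollary 2]{BBN} obtained
\begin{equation}\label{bbn}
p_s(x,y)\ge c\,s^{-\dim/2}e^{-d(x,y)^2/s}
\end{equation}
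on the cut locus too, provided that no minimizer from $x$ to $y$ contains an abnormal segment. The difficulty lies with abnormal minimizers, that is, those at which the endpoint map is singular.

We show that this difficulty disappears for holomorphic structures. The heat kernel at $x$ is a Gaussian integral over the set of controls that steer to $x$. In the holomorphic case this set is a complex variety, hence a minimal one, and it cannot be thin near any of its points.

Our motivation comes from strong hypercontractivity. For Gaussian measure, dilation by $e^{-t}$ is a contraction from $L^p$ to $L^q$ on holomorphic functions \cite{J}, and more generally on log-subharmonic functions \cite{GKL}, once $t$ reaches \emph{Janson's time}
\[
t_J=\tfrac12\log(q/p).
\]
Eldredge, Gross and Saloff-Coste \cite{EGS} (for holomorphic functions) and Eldredge \cite{E17} (for log-subharmonic functions) carried this over to stratified groups. They assumed a logarithmic Sobolev inequality with a constant $c$, and obtained the time $c\log(q/p)$. That inequality is now known on all stratified groups, for some $c$ \cite{BY}. What happens at or near the Gaussian value $c=\frac12$ (compare \cite[Remark 1.4]{E17}) depends on precisely the information that is lost in \eqref{varo}.

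\subsection{Statement of results}

Let $G$ be a connected complex Lie group of complex dimension $n$. Fix a Hermitian inner product on its Lie algebra $\g$, and a complex subspace $H$ that generates $\g$. Given an orthonormal basis $\xi_1,\dots,\xi_\ell$ of $H$, put
\[
\Delta=\sum_j\bigl(\widetilde{\xi_j}^{\,2}+\widetilde{i\xi_j}^{\,2}\bigr),\qquad
\kappa=\Bigl\|\sum_j(\ad\xi_j)(\ad\xi_j)^*\Bigr\|^{1/2},
\]
where a tilde denotes the left-invariant extension. Let $\rho_s$ be the density of the heat kernel measure of $e^{s\Delta/4}$ with respect to right Haar measure, normalized by the inner product.

For a control $h\in L^2([0,1];H)$, let $F(h)$ be the endpoint of the corresponding horizontal path. Let $X^{h,s}$ be the random path obtained by adding Brownian noise of size $\sqrt s$ to the control, and let $J$ be the determinant of the Malliavin matrix. Section \ref{sec-groups} gives the definitions in full.

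\begin{theorem}\label{main}
For every control $h$ and every $s>0$,
\begin{equation}\label{main1}
\rho_s(F(h))\ge(\pi s)^{-n}\exp\Bigl(-\frac{\|h\|^2}{s}-\EE\log J(X^{h,s})\Bigr).
\end{equation}
Consequently, for all $x\in G$ and $s>0$,
\begin{equation}\label{main2}
\rho_s(x)\ge(\pi s)^{-n}\exp\Bigl(-\frac{d(x)^2}{s}-2n\kappa\,d(x)-n\kappa^2s\Bigr).
\end{equation}
\end{theorem}

On $\CC^n$ there is equality in \eqref{main2}. The constant in \eqref{main1} is also sharp on the complex Heisenberg group (Example \ref{ex-heis}).

\begin{corollary}\label{strat}
On a complex stratified group of any step, for all $x$ and $s$,
\[
c\,s^{-D/2}\Bigl(1+\frac{d(x)}{\sqrt s}\Bigr)^{2n-D}\le e^{d(x)^2/s}\rho_s(x)\le C\,s^{-D/2}\Bigl(1+\frac{d(x)}{\sqrt s}\Bigr)^{D}.
\]
There is no such group on which the exponent $2n-D$ can be increased.
\end{corollary}

In the complex case an abnormal minimizer makes the heat kernel larger.

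\begin{corollary}\label{corank}
In the setting of Theorem \ref{main}, suppose that $x$ is reached by a minimizing control at which $dF$ has complex corank $k$. Then $\rho_s(x)\ge c\,s^{-n-k}e^{-d(x)^2/s}$ for $0<s\le1$.
\end{corollary}

On the real Engel group, by contrast, no polynomial prefactor makes the lower bound true (Example \ref{ex-engel}).

In small time the group structure is not needed. Let $\cM$ be a connected complex manifold of complex dimension $n$, with complex structure $I$, and let $X_1,\dots,X_\ell$ be real parts of holomorphic vector fields. Assume that the fields $X_j,IX_j$ are bracket generating and that their control distance $d$ is complete. Let
\[
\Delta=\sum_j\bigl(X_j^2+(IX_j)^2\bigr)+X_0,
\]
where $X_0$ is any combination of the $X_j$ and $IX_j$ with smooth real coefficients. This includes the sub-Laplacian of any smooth volume. Let $p_s(x,y)$ be the minimal heat kernel of $\Delta/4$ with respect to a smooth positive measure $\mu$. Then \eqref{bbn} holds unconditionally.

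\begin{theorem}\label{manifold}
For every compact $K\subset\cM$ there are $c,s_0>0$ such that
\[
p_s(x,y)\ge c\,s^{-n}e^{-d(x,y)^2/s},\qquad x,y\in K,\quad 0<s\le s_0.
\]
\end{theorem}

Finally, let $G$ be a real or complex stratified group, with dilations $\delta_\lambda$. Following \cite{E17}, call a positive $f\in C^2(G)$ \textbf{log-subharmonic} (LSH) if $\Delta\log f\ge0$, and write $e^{-tE}f=f\circ\delta_{e^{-t}}$. For $0<p<q<\infty$ and $t\ge0$, set
\[
\cK_{p,q}(t)=\sup\left\{\frac{\|e^{-tE}f\|_{L^q(\rho_1)}}{\|f\|_{L^p(\rho_1)}}: f\in LSH\cap L^p(\rho_1)\right\}.
\]

\begin{theorem}\label{shc}
Let $G$ be a non-abelian stratified group.
\begin{enumerate}
\item[(a)] $\cK_{p,q}(t)<\infty$ if and only if $t>t_J$.
\item[(b)] If $G$ is complex, then $\cK_{p,q}(t)\le C(t-t_J)^{-b}$ for $t_J<t\le t_J+1$, where $b=(D-n)/p+D/q$.
\item[(c)] On the real Engel group, the bound in (b) fails for every $b$.
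\end{enumerate}
\end{theorem}

The proof also shows that the strong logarithmic Sobolev inequality of \cite{E17} fails with $c=\frac12$ on every non-abelian stratified group, whatever the defect (Remark \ref{rem-slsi}).

The method draws on several earlier ideas. The holomorphic nature of the It\^o map of a complex group was exploited by Gross and Malliavin \cite{GM}. Lower bounds for the volume of complex varieties go back to Lelong. Klartag \cite{K} proved a sharp lower bound for the Gaussian measure of their neighborhoods using a martingale confined to the variety, and Section \ref{sec-sub} is inspired by his argument. Our martingale is the Brownian motion of the variety, which we control by the heat kernel comparison of Cheng, Li and Yau \cite{CLY}.

\section{Lie groups and hypoelliptic heat kernels}\label{sec-groups}

\subsection{Controls and the endpoint map}

A general reference for this subsection is \cite{ABB}. Let $G$, $\g$ and $H$ be as in Theorem \ref{main}. The right Haar measure $m$ is the volume of the right-invariant metric defined by the inner product. We use matrix notation for translations of tangent vectors.

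Let $\cH=L^2([0,1];H)$. For $h\in\cH$, let $\gamma^h$ solve $\gamma^{-1}\dot\gamma=h$ with $\gamma_0=e$, and put $F(h)=\gamma_1^h$. Then $d(x)=\min\{\|h\|:F(h)=x\}$. The differential of $F$, translated to the identity on the right, is
\[
A_hv=\int_0^1\Ad(\gamma_t^h)v(t)\,dt.
\]
Let $P$ be the orthogonal projection of $\g$ onto $H$. For any continuous path $\gamma$ in $G$, set
\[
M(\gamma)=\int_0^1\Ad(\gamma_t)P\Ad(\gamma_t)^*\,dt,\qquad J(\gamma)=\det\nolimits_{\CC}M(\gamma).
\]
Thus $A_hA_h^*=M(\gamma^h)$. Writing $|\cdot|$ for the Hilbert--Schmidt norm, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
J(\gamma)^{1/n}\le\frac1n\int_0^1|\Ad(\gamma_t)|^2\,dt.
\end{equation}

\subsection{Brownian motion}

All Euclidean Brownian motions in this paper have variance $t/2$ in each real coordinate. A \textbf{standard Gaussian} vector has density proportional to $e^{-|z|^2}$.

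Let $B$ be a Brownian motion in $H$, and let $X=X^{h,s}$ solve the Stratonovich equation
\[
X^{-1}\circ dX=h\,dt+\sqrt s\,dB,\qquad X_0=e,\quad 0\le t\le1.
\]
Then $X_1^{0,s}$ has law $\rho_s\,dm$, and $\rho_s$ is smooth by H\"ormander's theorem. The product rule gives
\begin{equation}\label{shift}
X^{h,s}=g\,X^{0,s},\qquad\text{where } g^{-1}\dot g=\Ad(X^{0,s})h,\quad g_0=e.
\end{equation}
In the same way, $\gamma^{h+z}=g\gamma^z$ with $g^{-1}\dot g=\Ad(\gamma^z)h$. These identities hold on real groups as well.

\begin{lemma}\label{adbound}
We have $\EE\log J(X^{h,s})\le n(2\kappa\|h\|+\kappa^2s)$. If $A_h$ has complex corank $k$, then $\EE\log J(X^{h,s})\le k\log s+C(h)$ for $s\le1$.
\end{lemma}

\begin{proof}
Put $S_t=\Ad(X_t^{h,s})$. Since $(\ad\xi_j)^2+(\ad i\xi_j)^2=0$, there is no It\^o correction, and
\[
dS=S\ad(h)\,dt+\sqrt s\,S\ad(dB).
\]
By Cauchy--Schwarz, $\|\ad v\|\le\kappa|v|$ for $v\in H$. It\^o's formula therefore gives
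\[
\frac d{dt}\EE|S_t|^2\le(2\kappa|h(t)|+\kappa^2s)\,\EE|S_t|^2 .
\]
So $\EE|S_t|^2\le ne^{2\kappa\|h\|+\kappa^2s}$, and the first claim follows from \eqref{amgm} and Jensen's inequality.

The same equation and Gronwall's lemma give $\EE|S_t-\Ad(\gamma_t^h)|^2\le Cs$ for $s\le1$. Choose an orthonormal basis $e_1,\dots,e_n$ of $\g$ with $e_1,\dots,e_k\in\ker A_h^*$. Then $P\Ad(\gamma_t^h)^*e_j=0$ for $j\le k$ and all $t$. Hence the first $k$ diagonal entries of $M(X^{h,s})$ have mean $O(s)$, and the others have mean $O(1)$. Hadamard's and Jensen's inequalities give the second claim.
\end{proof}

\subsection{Stratified groups}

A connected, simply connected Lie group is \textbf{stratified} if $\g=V_1\oplus\dots\oplus V_r$, where $[V_1,V_j]=V_{j+1}$ and $V_{r+1}=0$. In this case we always take $H=V_1$, and we write $x=\exp(x_1+\dots+x_r)$ with $x_j\in V_j$. The dilation $\delta_\lambda$ multiplies $x_j$ by $\lambda^j$, and $D=\sum_j j\dim_{\mathbb R}V_j$. A ball of radius $R$ has measure $cR^D$, and
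\begin{equation}\label{scaling}
d(\delta_\lambda x)=\lambda d(x),\qquad \rho_s(x)=\lambda^{-D}\rho_{s/\lambda^2}(\delta_{1/\lambda}x).
\end{equation}
On a real stratified group, $\Delta$ is the sum of squares over an orthonormal basis of $V_1$. A stratified group is \textbf{complex} if it is a complex Lie group, the $V_j$ are complex subspaces, and the inner product is Hermitian.

\section{Brownian motion on complex submanifolds}\label{sec-sub}

Let $W$ be a finite-dimensional complex Hilbert space. Let $V\subset W$ be an embedded complex submanifold of complex dimension $k\ge1$ and codimension $n$, and fix $h\in V$. The point of this section is to obtain estimates that do not depend on $\dim W$ or on the geometry of $V$.

Let $T_z$ be the orthogonal projection onto the tangent space of $V$ at $z$. It is complex linear. Complex submanifolds have zero mean curvature. So the Brownian motion $Y$ on $V$, with generator $\Delta_V/4$ and $Y_0=h$, solves the It\^o equation $dY=T_Y\,d\beta$, where $\beta$ is a Brownian motion in $W$ (see \cite[Chapter 3]{Hsu}). It is defined up to the time $\zeta$ by which it has left every compact subset of $V$. Thus, for $t<\zeta$,
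\begin{equation}\label{coupling}
Y_t=h+\beta_t-Y'_t,\qquad Y'_t:=\int_0^{t\wedge\zeta}(1-T_Y)\,d\beta.
\end{equation}
The process $Y'$ is a martingale defined for all $t$. Since $1-T_Y$ has rank $n$, we have $\EE|Y_t'|^2\le nt$.

If $V$ is closed in $W$, then $\zeta=\infty$. Otherwise \eqref{coupling} would give $Y$ a limit in $V$ at time $\zeta$.

\begin{lemma}\label{cly}
For measurable $\phi\ge0$ on $V$ and $s>0$,
\[
(\pi s)^{-k}\int_V\phi(z)e^{-|z|^2/s}\,d\vol(z)\ge e^{-|h|^2/s}\,\EE\bigl[\phi(Y_s)e^{-\Lambda};\ s<\zeta\bigr],
\]
where $\Lambda=\frac2s\Re\langle\beta_s-Y_s',h\rangle$. Moreover $\EE\Lambda=0$ and $\EE\Lambda^2\le8(n+1)|h|^2/s$.
\end{lemma}

\begin{proof}
We first recall the proof of the comparison in \cite{CLY}. Fix $y\in V$ and let $u(t,z)=(\pi t)^{-k}e^{-|z-y|^2/t}$. By minimality, $\Delta_V|z-y|^2=4k$. Also $\bigl|\nabla_V|z-y|^2\bigr|\le2|z-y|$. Therefore $\partial_tu\ge\Delta_Vu/4$ on $V$.

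It follows that $u(s+\epsilon-t,Y_t)1_{t<\zeta}$ is a supermartingale on $[0,s]$. If $q_s$ is the transition density of $Y$, this gives
\[
\int_Vq_s(h,z)u(\epsilon,z)\,d\vol(z)\le u(s+\epsilon,h).
\]
Near $y$, the functions $u(\epsilon,\cdot)$ form an approximate identity on $V$. Letting $\epsilon\to0$, we get
\[
q_s(h,y)\le(\pi s)^{-k}e^{-|y-h|^2/s}.
\]
The stated inequality follows because $|z|^2=|z-h|^2+2\Re\langle z-h,h\rangle+|h|^2$. The assertions about $\Lambda$ follow from \eqref{coupling}.
\end{proof}

\begin{lemma}\label{psh}
Suppose $V$ is closed, and let $Z$ be a standard Gaussian vector in $W$. If $u$ is plurisubharmonic on $W$ and $\EE u^+(h+\sqrt sZ)<\infty$, then $\EE u^+(Y_s)<\infty$ and
\[
\EE u(Y_s)\le\EE u(h+\sqrt sZ).
\]
\end{lemma}

\begin{proof}
For each real $\alpha$,
\[
Y_s+e^{i\alpha}Y_s'=h+\int_0^s\bigl(T_Y+e^{i\alpha}(1-T_Y)\bigr)\,d\beta.
\]
The integrand is unitary. By L\'evy's characterization of Brownian motion, the left side therefore has the law of $h+\sqrt sZ$. Now take expectations in
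\[
u(Y_s)\le\frac1{2\pi}\int_0^{2\pi}u(Y_s+e^{i\alpha}Y_s')\,d\alpha,
\]
first with $u^+$ in place of $u$, and then with $u$ itself.
\end{proof}

Let $\Psi:W\to G$ be holomorphic, with $\dim W>n$. Let $A(z):W\to\g$ be its right-translated differential. The Jacobian in the coarea formula is $\Jac\Psi=\det_\CC(AA^*)$. For a regular value $y$, define
\[
\mathcal I_s(y)=(\pi s)^{-\dim W}\int_{\Psi^{-1}(y)}\frac{e^{-|z|^2/s}}{\Jac\Psi(z)}\,d\vol(z).
\]
By Sard's theorem, $\mathcal I_s$ is defined almost everywhere. By the coarea formula,
\begin{equation}\label{coarea}
\PP\bigl(\Psi(\sqrt sZ)\in K\bigr)\ge\int_K\mathcal I_s\,dm
\end{equation}
for every Borel set $K\subset G$.

\begin{proposition}\label{fiber}
Suppose that $y=\Psi(h)$ is a regular value and that $\log^+\Jac\Psi(h+\sqrt sZ)$ is integrable. Then
\[
\mathcal I_s(y)\ge(\pi s)^{-n}\exp\Bigl(-\frac{|h|^2}s-\EE\log\Jac\Psi(h+\sqrt sZ)\Bigr).
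\]
\end{proposition}

\begin{proof}
The fiber $V=\Psi^{-1}(y)$ is a closed complex submanifold of codimension $n$. By the Cauchy--Binet formula, $\Jac\Psi$ is the sum of the squared moduli of the $n\times n$ minors of $A$. These minors are holomorphic, so $u=\log\Jac\Psi$ is plurisubharmonic. Lemma \ref{cly} and Jensen's inequality give
\[
(\pi s)^ne^{|h|^2/s}\,\mathcal I_s(y)\ge\EE e^{-u(Y_s)-\Lambda}\ge e^{-\EE u(Y_s)}.
\]
Now apply Lemma \ref{psh}.
\end{proof}

\section{Examples and special cases}

\subsection{The complex Heisenberg group}

\begin{example}\label{ex-heis}
Let $\g$ have an orthonormal basis $\xi_1,\xi_2,\xi_3$, with $[\xi_1,\xi_2]=\xi_3$ central, and let $H$ be spanned by $\xi_1,\xi_2$. If $w$ is the projection of a path $\gamma$ to $H$, a direct computation gives
\[
J(\gamma)=\Var w:=\int_0^1|w|^2\,dt-\Bigl|\int_0^1w\,dt\Bigr|^2.
\]
The projection of a minimizer to $x$ has constant speed $d(x)$, so it has $\Var w\le d(x)^2/12$. The noise adds $s/3$ to the mean of $\Var w$. Hence \eqref{main1} and Jensen's inequality give
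\[
\rho_s(x)\ge\frac{12\,e^{-d(x)^2/s}}{(\pi s)^3\,(d(x)^2+4s)}.
\]
Conditionally on the first coordinate of the Brownian path, the other two coordinates of its endpoint are Gaussian. This gives
\[
\rho_s(\exp R\xi_1)=(\pi s)^{-3}e^{-R^2/s}\,\EE\frac1{\Var(Rt+\sqrt s\,b_t)},
\]
where $b$ is a complex Brownian bridge. For $R>0$ the expectation tends to $12/R^2$ as $s\to0$. So the lower bound is asymptotically an equality at these points.
\end{example}

\subsection{The real Engel group}

On a real stratified group, fix a unit vector $\xi\in V_1$. Put $y_R=\exp(R\xi)$, and write $X^R$ for $X^{h,1}$ with $h\equiv R\xi$. The Cameron--Martin formula says that for $\phi\ge0$,
\begin{equation}\label{cm}
\int_G\phi\,\rho_1\,dm=\EE\bigl[\phi(X_1^R)\,e^{-R^2-2R\langle B_1,\xi\rangle}\bigr].
\end{equation}

\begin{example}\label{ex-engel}
The Engel algebra is generated by the vector fields $\xi=\partial_u+v^2\partial_z$ and $\xi'=\partial_v$ on $\mathbb R^3$, which we take to be orthonormal. Consequently the integral $\int v^2\,du$ along a horizontal path starting from $e$ depends only on the endpoint $x$. Call it $z(x)$. This function is homogeneous of degree three, and $z(y_R^{-1}x)=z(x)$.

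Writing $B=b\xi+b'\xi'$, we have
\[
z(X_1^R)=R\int_0^1(b')^2\,dt+\int_0^1(b')^2\,db.
\]
The first integral has negative moments of all orders, and the second has positive moments of all orders. If the first is at least $R^{-1/2}$ and the second is less than $\frac12\sqrt R$ in modulus, then $|z(X_1^R)|>\frac12\sqrt R$. Hence
\begin{equation}\label{engeltail}
\PP\bigl(|z(X_1^R)|\le\tfrac12\sqrt R\bigr)=O(R^{-A})\quad\text{for every }A.
\end{equation}
On the ball of radius $1/R$ about $y_R$, for $R\ge1$, we have $|z|\le1$ and $|x_1-R\xi|\le1/R$. By \eqref{cm} and \eqref{engeltail}, the heat kernel measure of this ball is $O(R^{-A}e^{-R^2})$ for every $A$. But the ball has Haar measure $cR^{-D}$, and $d^2\le R^2+3$ on it. So no bound of the form $\rho_1\ge c(1+d)^{-A}e^{-d^2}$ can hold.
\end{example}

\section{Approximation}

We return to a connected complex Lie group.

\begin{notation}
Let $\cH_N\subset\cH$ be the space of controls that are constant on each dyadic interval of length $2^{-N}$. Let $Z_N$ be the derivative of the piecewise linear interpolation of $B$ on these intervals. It is a standard Gaussian vector in $\cH_N$. Let $F_N$ be the restriction of $F$ to $\cH_N$.
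\end{notation}

The map $F_N$ is a product of exponentials, so it is holomorphic. If $\Pi_N$ is the orthogonal projection onto $\cH_N$, then
\begin{equation}\label{jac}
\Jac F_N(z)=\det(A_z\Pi_NA_z^*)\le J(\gamma^z).
\end{equation}

\begin{lemma}\label{open}
Given $h\in\cH$ and $\epsilon>0$, there is a nonempty open set $U\subset G$ such that, for all large $N$,
\[
U\subset\{F(h'):h'\in\cH_N,\ \|h'-h\|<\epsilon\}.
\]
\end{lemma}

\begin{proof}
The usual proof of Chow's theorem produces unit vectors $v_1,\dots,v_{2n}\in H$ such that the map
\[
(t_j)\mapsto\exp(t_1v_1)\cdots\exp(t_{2n}v_{2n})
\]
has full rank at some point, which can be taken as close to $0$ as we wish. So $F_N$ has full rank somewhere as soon as $2^N\ge2n$. Being holomorphic, it then has full rank on a dense set.

Fix such an $N$ for which $\cH_N$ meets the $\epsilon$-ball about $h$. The submersion theorem, at a point of full rank in this ball, provides $U$. The spaces $\cH_N$ increase, so the same $U$ serves for all larger $N$.
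\end{proof}

\begin{lemma}\label{usc}
Fix $s>0$. Suppose that $N_j\to\infty$, that $h_j\in\cH_{N_j}$, and that $h_j\to h$ in $\cH$. Let $\gamma_j$ be the path with control $h_j+\sqrt sZ_{N_j}$. Then $\gamma_j\to X^{h,s}$ uniformly on $[0,1]$, in probability. The variables $\log^+J(\gamma_j)$ are uniformly integrable, and
\[
\limsup_{j}\EE\log J(\gamma_j)\le\EE\log J(X^{h,s}).
\]
\end{lemma}

\begin{proof}
When $h_j=0$, the convergence is the Wong--Zakai theorem on a Lie group, due to McKean \cite[Sections 4.7--4.8]{McK}. The general case follows from \eqref{shift}, since the solution of $g^{-1}\dot g=v$ depends continuously on $v\in L^1$. In particular, $J(\gamma_j)\to J(X^{h,s})$ in probability.

The operator $\Ad(\gamma_j(t))$ is a product of at most $2^{N_j}$ independent factors $L_i=\exp\ad(a_i+\sqrt s\,b_i)$. The $a_i$ are deterministic, with $\sum|a_i|\le\|h_j\|$. The $b_i$ are centered Gaussian vectors with covariance at most $2^{-N_j}$. Taylor's formula gives
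\[
\|\EE L_iL_i^*\|\le1+C(|a_i|+2^{-N_j}),
\]
with $C$ independent of $i$, $j$ and $t$. By independence, $\EE|\Ad(\gamma_j(t))|^2\le ne^{C(\|h_j\|+1)}$.

By \eqref{amgm}, $\EE J(\gamma_j)^{1/n}$ is therefore bounded. This gives the uniform integrability, and Fatou's lemma gives the last assertion.
\end{proof}

\section{Proofs of the main results}

\subsection{The heat kernel bounds}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $h$, $s$, and a real number $L>\EE\log J(X^{h,s})$. By Lemma \ref{usc}, if $\epsilon$ is small and $N$ is large, then
\[
\EE\log J\bigl(\gamma^{h'+\sqrt sZ_N}\bigr)\le L\qquad\text{for all }h'\in\cH_N\text{ with }\|h'-h\|<\epsilon.
\]
Let $U$ be the open set of Lemma \ref{open}. Almost every $y\in U$ is a regular value of $F_N$, and it equals $F_N(h')$ for some such $h'$. Proposition \ref{fiber}, with \eqref{coarea} and \eqref{jac}, shows that for compact $K\subset U$ and all large $N$,
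\[
\PP\bigl(F(\sqrt sZ_N)\in K\bigr)\ge m(K)\,(\pi s)^{-n}\exp\Bigl(-\frac{(\|h\|+\epsilon)^2}s-L\Bigr).
\]
The law of $F(\sqrt sZ_N)$ converges weakly to $\rho_s\,dm$. Since $K$ is closed, the same lower bound holds for $\int_K\rho_s\,dm$. Thus
\[
\rho_s\ge(\pi s)^{-n}\exp\Bigl(-\frac{(\|h\|+\epsilon)^2}s-L\Bigr)\quad\text{on }U.
\]
As $\epsilon\to0$, the nonempty sets $U$ shrink to $F(h)$, because $F$ is continuous. Since $\rho_s$ is continuous and $L$ was arbitrary, \eqref{main1} follows.

To obtain \eqref{main2}, take $h$ to be a minimizing control and apply Lemma \ref{adbound}.
\end{proof}

Corollary \ref{corank} follows from \eqref{main1} and the second part of Lemma \ref{adbound}.

\begin{proof}[Proof of Corollary \ref{strat}]
The upper bound is \eqref{upper}. Use \eqref{scaling} with $\lambda=d(x)+\sqrt s$, so that the rescaled distance and time are at most one. Then \eqref{main2} gives
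\[
\rho_s(x)\ge e^{-2n\kappa-n\kappa^2}(\pi s)^{-n}\bigl(d(x)+\sqrt s\bigr)^{2n-D}e^{-d(x)^2/s},
\]
which is the lower bound.

There is an open dense set of points that are reached by a unique minimizer, which is neither abnormal nor conjugate \cite[Chapter 11]{ABB}. At such a point, $\rho_s(x)\sim c(x)s^{-n}e^{-d(x)^2/s}$ as $s\to0$ by \cite{BA}. So the exponent cannot be increased.
\end{proof}

\subsection{Boundedness after Janson's time}

Let $G$ be stratified. Put $\theta=q/p>1$ and $\sigma=e^{-2t}$, so that $t>t_J$ means $\theta\sigma<1$. Replacing $f$ by $f^p$ and using \eqref{scaling}, we have
\[
\cK_{p,q}(t)^p=\cK(\sigma):=\sup\bigl\{\|f\|_{L^\theta(\rho_\sigma)}:f\in LSH,\ \|f\|_{L^1(\rho_1)}=1\bigr\}.
\]
Let $f$ be as in this supremum. It is subharmonic, so it satisfies the mean value inequality \cite[Section 5.6]{BLU}
\[
f(x)\le CR^{-D}\int_{B(x,R)}f\,dm.
\]
Take $R=1/(1+d(x))$, so that $d^2\le d(x)^2+3$ on the ball.

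The lower bound in \eqref{varo} now gives $f\le C_\epsilon e^{(1+\epsilon)d^2}$ for every $\epsilon>0$. The upper bound in \eqref{varo} then shows that $\cK(\sigma)<\infty$ when $\theta\sigma<1$. This is the ``if'' part of Theorem \ref{shc}(a).

If $G$ is complex, Corollary \ref{strat} gives instead $f\le C(1+d)^{2D-2n}e^{d^2}$. For $e^{-2}\le\theta\sigma<1$ we obtain
\[
\int f^\theta\rho_\sigma\,dm\le C\int(1+d)^{2\theta(D-n)+D}e^{-(1/\sigma-\theta)d^2}\,dm\le C(1-\theta\sigma)^{-\theta(D-n)-D}.
\]
Taking $q$th roots proves Theorem \ref{shc}(b).

\subsection{Unboundedness at Janson's time}

Since $G$ is non-abelian, there is a unit vector $\xi\in V_1$ with $[V_1,\xi]\ne0$. On the Engel group we take the vector $\xi$ of Example \ref{ex-engel}.

The LSH function $e^{R\langle x_1,\xi\rangle}$ has norm $e^{\theta\sigma R^2/4}$ in $L^\theta(\rho_\sigma)$ and norm $e^{R^2/4}$ in $L^1(\rho_1)$. So $\cK(\sigma)=\infty$ when $\theta\sigma>1$. At the critical time we need test functions that are better localized.

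Let $a=r!$, and define
\[
\nu(x)^{2a}=\sum_j|x_j|^{2a/j},\qquad\Phi=(1+\nu^{2a})^{1/a}.
\]
The function $\Phi$ is smooth, it is comparable to $1+d^2$, and $\Phi(x)\ge|x_1|^2$. Because $\nu^{2a}$ is a polynomial that is homogeneous of degree $2a$, the function $\Delta\Phi$ is bounded. Since $\Delta|x_1|^2$ is a positive constant, we can fix $\eta\in(0,1)$ such that all the functions
\[
f_R(x)=\exp\bigl(|x_1|^2-\eta\,\Phi(y_R^{-1}x)\bigr)
\]
are LSH. Put $\psi(R)=\int f_R\,\rho_1\,dm$.

\begin{lemma}\label{psi}
For every $\epsilon>0$ we have $\psi(R)\ge c_\epsilon e^{-\epsilon R^2}$ for $R\ge1$. Also $\psi(R)\to0$ as $R\to\infty$. On the Engel group, $\psi(R)=O(R^{-A})$ for every $A$.
\end{lemma}

\begin{proof}
For the lower bound, integrate over the unit ball about $y_R$ and use \eqref{varo}. For the other claims, \eqref{cm} gives
\begin{equation}\label{psiformula}
\psi(R)=\EE\exp\bigl(|B_1|^2-\eta\,\Phi(y_R^{-1}X_1^R)\bigr).
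\end{equation}
The integrand is at most $e^{(1-\eta)|B_1|^2}$, which is integrable.

Modulo the layers above the second, $\Ad(X_t^0)\xi=\xi+[B_t,\xi]$. So by \eqref{shift}, the second-layer component of $y_R^{-1}X_1^R$ is that of $X_1^0$ plus $R[\int_0^1B\,dt,\xi]$. This bracket is almost surely nonzero, and hence $\Phi(y_R^{-1}X_1^R)\to\infty$. Dominated convergence gives $\psi(R)\to0$.

On the Engel group, $\Phi(y_R^{-1}x)\ge c|z(x)|^{2/3}$. So the integrand in \eqref{psiformula} is at most
\[
e^{(1-\eta/2)|B_1|^2}\exp\bigl(-c'|z(X_1^R)|^{2/3}\bigr).
\]
The first factor has a finite moment of some order greater than one. H\"older's inequality and \eqref{engeltail} finish the proof.
\end{proof}

\begin{lemma}\label{step}
Suppose that $R$ is large and $1-R^{-2}\le\theta\sigma\le1$. Then, with $R'=R/\sqrt\sigma$,
\[
\psi(R')\le C\int f_R^\theta\,\rho_\sigma\,dm\le C\,\cK(\sigma)^\theta\psi(R)^\theta.
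\]
\end{lemma}

\begin{proof}
Only the first inequality needs proof. Let $\tau=\theta\sigma$. We have
\[
\theta\,\Phi\circ\delta_{\sqrt\sigma}=(\theta^a+\tau^a\nu^{2a})^{1/a}\le\theta+\tau\Phi.
\]
Therefore $(f_R\circ\delta_{\sqrt\sigma})^\theta\ge e^{-\theta}f_{R'}^\tau$, and by \eqref{scaling},
\[
\int f_R^\theta\,\rho_\sigma\,dm\ge e^{-\theta}\int f_{R'}^\tau\,\rho_1\,dm.
\]
On the set $\{|x_1-R'\xi|\le R'\}$ we have $f_{R'}\le e^{4R'^2}$. Since $(1-\tau)R'^2\le2\theta$, it follows that $f_{R'}^\tau\ge e^{-8\theta}f_{R'}$ there.

As in \eqref{psiformula}, the complement of this set contributes at most
\[
\EE\bigl[e^{(1-\eta)|B_1|^2};\ |B_1|>R'\bigr]\le Ce^{-\eta R'^2/2}
\]
to $\psi(R')$. By Lemma \ref{psi}, this is less than $\psi(R')/2$ when $R$ is large.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{shc}]
If (a) fails, then $\cK(1/\theta)<\infty$. Taking $\theta\sigma=1$ in Lemma \ref{step} gives $\psi(R')\le C\psi(R)^\theta$ for some $C\ge1$. In this case put $\chi=C^{1/(\theta-1)}\psi$.

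If (c) fails, take $\theta\sigma=1-R^{-2}$. Then $\psi(R')\le CR^{A_0}\psi(R)^\theta$ for some $A_0\ge0$. In this case put $\chi(R)=R^A\psi(R)$, where $(\theta-1)A>A_0$.

In either case, for all large $R$,
\[
\psi(R)\le\chi(R),\qquad\chi(R')\le\chi(R)^\theta,\qquad\theta R^2\le R'^2\le\theta(R^2+2).
\]
By Lemma \ref{psi} we can choose a large $R_0$ with $\chi(R_0)\le\frac12$. Define $R_{j+1}=R_j'$. Then $R_j\to\infty$ and $R_j^2\le C\theta^j$, so
\[
\psi(R_j)\le2^{-\theta^j}\le e^{-cR_j^2}.
\]
This contradicts the lower bound in Lemma \ref{psi}.
\end{proof}

\begin{remark}\label{rem-slsi}
By \cite[Theorem 1.1]{E17}, the strong logarithmic Sobolev inequality with $c=\frac12$ and any defect would give $\|f\|_{L^\theta(\rho_{1/\theta})}\le C\|f\|_{L^1(\rho_1)}$ for all $f\in LSH\cap L^\theta(\rho_1)$. Choose $\theta>1$ with $\theta(1-\eta)<1$. Then every $f_R$ lies in $L^\theta(\rho_1)$, and the argument above uses no other test functions. So the inequality fails with $c=\frac12$ on every non-abelian stratified group.
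\end{remark}

\section{Holomorphic vector fields on complex manifolds}

We now prove Theorem \ref{manifold}. The endpoint map is no longer defined for every control, so we use the local form of Lemma \ref{cly}. By \eqref{coupling}, Brownian motion on a fiber differs from Gaussian noise by a control of small energy. Rough path estimates then keep it inside the domain of the endpoint map, uniformly in $N$.

Take $H=\CC^\ell$, and for $w\in H$ put
\[
X_w=\sum_j(\Re w_j\,X_j+\Im w_j\,IX_j).
\]
The drift can be written as $X_{a(\cdot)}$ with $a:\cM\to H$ smooth. Give $\cM$ a Hermitian metric whose volume is $\mu$. For a starting point $x\in K$, let $\gamma^h$ solve $\dot\gamma=X_{h(t)}(\gamma)$. Set $F(h)=\gamma_1^h$ whenever the solution exists up to time $1$. The restriction $F_N$ is holomorphic on its domain $\Omega_N$, which is open in $\cH_N$.

For $z\in\cH$, let $w_t=\int_0^tz$, and let $\mathcal A_{t,t'}$ be the L\'evy area of the path $w$ in $\mathbb R^{2\ell}$ over $[t,t']$. Define
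\[
Q(z)=\sup_{0\le t<t'\le1}\frac{|w_{t'}-w_t|^2+|\mathcal A_{t,t'}|}{(t'-t)^{4/5}}.
\]
It is standard that $\sup_N\EE Q(Z_N)<\infty$ \cite[Chapter 13]{FV}. Let $R=1+\operatorname{diam}_dK$.

\begin{lemma}\label{rough}
There are $\delta,C>0$ and a compact set $K'\subset\cM$ with the following property. If $x\in K$, $\|g\|\le R+1$ and $Q(z)\le\delta$, then $\gamma=\gamma^{g+z}$ exists on $[0,1]$ and stays in $K'$, and
\[
\|dF_{g+z}\|\le C,\qquad\Bigl|\Re\int_0^1\langle a(\gamma),g+z\rangle\,dt\Bigr|\le C.
\]
\end{lemma}

\begin{proof}
The paths $\gamma^g$ stay in the closed $(R+1)$-neighborhood of $K$, which is compact by completeness. Let $K'$ be a compact neighborhood of that set. Multiply the vector fields and $a$ by a smooth, compactly supported cutoff equal to one near $K'$.

The paths $\int g$ have uniformly bounded length. By Young's inequality, for $\delta\le1$ the level-two lifts of $\int(g+z)$ and $\int g$ are uniformly bounded in the inhomogeneous $\frac52$-variation metric, and lie within $C\sqrt\delta$ of each other \cite[Chapter 9]{FV}.

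For smooth, compactly supported coefficients, the solution is Lipschitz in the driving rough path on bounded sets. The derivative of the flow and the line integrals along the solution are bounded on such sets \cite[Chapters 10--11]{FV}. So for small $\delta$ the path stays in $K'$, where the cutoff has no effect, and the line integral is bounded.

Finally, $dF(v)$ is the integral over $t$ of $X_{v(t)}(\gamma_t)$, transported to time $1$ by the flow. So $\|dF\|$ is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
All constants below are independent of $N$, of $s$, and of $x,y\in K$. The set
\[
\mathcal S_N=\{g+z:g,z\in\cH_N,\ \|g\|\le R+1,\ Q(z)\le\delta\}
\]
is compact. By Lemma \ref{rough} it lies in $\Omega_N$, and $\Jac F_N\le C$ on it.

\emph{Step 1: a single fiber.} Let $h'\in\cH_N$ with $\|h'\|\le R$, and suppose that $F_N(h')$ is a regular value. Let $V$ be the fiber through $h'$, and start the process \eqref{coupling} at $h'$. Consider the event
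\[
\Gamma=\Bigl\{\sup_{t\le s}Q(\beta_t)\le\delta,\ \ \sup_{t\le s}\|Y_t'\|\le1\Bigr\}.
\]
As functions on $\cH_N$, the increments of $w$ are linear, and each component of the area is bilinear in two different real coordinates of $z$. Evaluated at $\beta_t$, all of these are martingales. So $Q(\beta_t)$ is a submartingale, and $\EE Q(\beta_s)=s\,\EE Q(Z_N)$. Since also $\EE\|Y_s'\|^2\le ns$, Doob's inequality gives $\PP(\Gamma^c)\le Cs$. Choose $s_0\le1$ with $Cs_0\le\frac12$, and let $s\le s_0$.

On $\Gamma$, the process $Y$ stays in the compact set $V\cap\mathcal S_N$ up to time $s\wedge\zeta$, so $\zeta>s$. Because $\EE\Lambda=0$ and $\EE\Lambda^2\le C/s$,
\[
|\EE[\Lambda;\Gamma]|=|\EE[\Lambda;\Gamma^c]|\le(C/s)^{1/2}(Cs)^{1/2}=C.
\]
Jensen's inequality, conditionally on $\Gamma$, gives $\EE[e^{-\Lambda};\Gamma]\ge c$. By Lemma \ref{cly},
\begin{equation}\label{localfiber}
(\pi s)^{-\dim\cH_N}\int_{V\cap\mathcal S_N}\frac{e^{-\|z\|^2/s}}{\Jac F_N(z)}\,d\vol(z)\ge c\,s^{-n}e^{-\|h'\|^2/s}.
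\end{equation}

\emph{Step 2: passage to the limit.} Let $h$ be a minimizing control from $x$ to $y$, and let $0<\epsilon<1$. The proof of Lemma \ref{open} applies on the ball of radius $R$ in $\cH_N$, which is connected and contained in $\Omega_N$. Let $U$ be the resulting open set. By \eqref{localfiber}, Sard's theorem and the coarea formula, for compact $K_0\subset U$ and large $N$,
\begin{equation}\label{localprob}
\PP\bigl(\sqrt sZ_N\in\mathcal S_N,\ F(\sqrt sZ_N)\in K_0\bigr)\ge c\,s^{-n}e^{-(d(x,y)+\epsilon)^2/s}\mu(K_0).
\end{equation}

Let $\Xi$ be the solution, started at $x$, of the Stratonovich equation driven by $\sqrt sB$ along the cut-off vector fields, without drift. Put
\[
\Theta=\sqrt s\,\Re\int_0^1\langle a(\Xi),\circ\,dB\rangle.
\]
By the Wong--Zakai theorem, the paths and line integrals driven by $\sqrt sZ_N$ converge jointly in law to $(\Xi,\Theta)$. The conditions
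\[
\Xi([0,1])\subset K',\qquad|\Theta|\le C,\qquad\Xi_1\in K_0
\]
are closed. By Lemma \ref{rough}, the probability that they all hold is therefore at least the right side of \eqref{localprob}.

\emph{Step 3: the drift.} By Girsanov's theorem, adding the drift $\frac s4X_{a(\cdot)}$ multiplies the law of $\Xi$ by $\exp(\Theta/2+O(s))$. This factor is bounded below on the event just considered. As long as it stays in $K'$, the process with drift is the diffusion generated by $s\Delta/4$. Hence
\[
p_s(x,\cdot)\ge c\,s^{-n}e^{-(d(x,y)+\epsilon)^2/s}\quad\text{on }U,
\]
with $c$ independent of $\epsilon$. As $\epsilon\to0$, the sets $U$ shrink to $y$. The continuity of $p_s(x,\cdot)$ completes the proof.
\end{proof}

\end{document}
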